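# A short proof of the sketching bounds for $q\to p$ norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the upper and lower bounds of Krishnan, Mohanty and Woodruff for sketching the $q\to p$ norms of a matrix. All six lower bounds follow from one construction: add to a Gaussian matrix a random rank-one matrix whose $q\to p$ norm is as large as possible for its Frobenius norm. Chevet's inequality controls the Gaussian matrix, and it also supplies the dimension reduction in the upper bounds. We use no earlier sketching theorem, no subspace embedding and no form of Dvoretzky's theorem. Five of the lower bounds and one upper bound improve along the way.

## 1. The theorem

Write $\|A\|_{q\to p}=\max_{\|x\|_q\le1}\|Ax\|_p$, and define $t^*$ by $1/t+1/t^*=1$. Fix $p,q\in[1,\infty]$ and $\alpha>1$. A *sketch of dimension $k$* is a random linear map $L$ from matrices to $\mathbb R^k$, together with a measurable decoder $f$, such that every input $A$ satisfies
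$$\alpha^{-1}\|A\|_{q\to p}\le f(LA)\le\alpha\|A\|_{q\to p}$$
with probability at least $5/6$. Our upper bounds use a fixed decoder. Our lower bounds allow the decoder to know $L$. Constants may depend on $p,q,\alpha$, but not on the dimensions or the rank.

The following is the main theorem of Krishnan, Mohanty and Woodruff [KMW]. They state it for suitable constants $\alpha$, and we prove it for every $\alpha>1$.

**Theorem 1.** *The least sketching dimension for $n\times n$ matrices obeys the following bounds.*

| Row | Range | Upper bound $O(\cdot)$ | Lower bound $\Omega(\cdot)$ |
|---|---|---|---|
| 1 | $q=1,\ p\le2$ | $n\log n$ | $n$ |
| 2 | $q=1,\ p\ge2$ | $n^{2-2/p}\log^2n$ | $n^{2-2/p}$ |
| 3 | $q\ge2,\ p\le2$ | $n^2$ | $n^2$ |
| 4 | $q=2,\ p\ge2$, rank $r$ | $\min\{n^{1-2/p}r^2\log n,\ n^2\}$ | $\min\{n,\ n^{1-2/p}r\}$ |
| 5 | $q\le2,\ p\le2$, rank $r$ | $n^2$ | $\min\{n,\ n^{1-2/q^*}r\}$ |
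| 6 | $q\le2,\ p\ge2$ | $n^2$ | $n/\log n$ |

*The same bounds hold for the $p^*\to q^*$ norm.*

Here $1\le r\le n$, and "rank $r$" may be read as either "exactly $r$" or "at most $r$". The last sentence of the theorem follows by transposition, because
$$\|A\|_{q\to p}=\max\{y^TAx:\ y\in B_{p^*},\ x\in B_q\},$$
where $B_t$ is the unit ball of $\ell_t$.

### Previous proofs

The only proof of the whole table that I know is the one in [KMW].

Its lower bounds use three kinds of planted distribution, four norm-separation lemmas, two total-variation lemmas and two reductions through Dvoretzky's theorem. They also import the $\Omega(n^2)$ bound for the $2\to2$ norm, which is due to Regev (see [W, §6.2]) and was simplified by Li and Woodruff [LW]. At $p=\infty$, the argument for row 2 gives only $n^2/\log n$. The stated bound then needs the $\ell_\infty$ lower bound, for which see Andoni, Nguyen, Polyanskiy and Wu [ANPW].

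Its upper bounds import sketches for vector norms (see [I, KNW, AKO, A]), oblivious subspace embeddings [S], and Dvoretzky's theorem again.

### What is new

The main simplification is Proposition 3, a single lower bound for all $p,q$ and all matrix shapes. Each row follows from it by substitution. The second simplification is that the inequality used there also replaces both embeddings in the upper bound of row 4.

The proof also gives stronger bounds. Put
$$D_t(m)=\begin{cases}m,&1\le t\le2,\\ m^{2/t},&2<t<\infty,\\ \log(2m),&t=\infty,\end{cases}\qquad D_t=D_t(n).$$

* For all $p,q$, we get the lower bound $\Omega\big(n^2\log n/(D_p+D_{q^*})\big)$. Thus row 1 is $\Theta(n\log n)$, and row 2 gains a factor $\log n$ for $p<\infty$. Row 6 gains a factor of at least $\log^2n$, and a power of $n$ when $q<2<p$.
* In row 4 with $p>2$, the lower bound becomes $\Omega(\min\{n,nr/D_p\}\log n)$. The same holds in row 5 with $q^*$ in place of $p$.
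* In row 4, the upper bound $n^2$ becomes $n\min\{r,D_p\}$. For $2<p<\infty$ this is $O(n^{1+2/p})$ at every rank.

Several individual calculations are known, and we reprove them. The second-moment identity is from Ingster and Suslina [IS]. Its truncation and our two estimates of it follow [ANPW] and [LW]. The vector sketch combines stable variables [I], max-stable variables [A], and the Kautz–Singleton matrix as used in [NNW]. The column reduction is a form of Milman's estimate for the diameter of a random projection (see [V, §7.7]). Testing exponentially many vectors in row 4 is an idea of [KMW].

## 2. Tools

We write $|\cdot|$ for the Euclidean or Frobenius norm. The vectors $g,h$ and the matrix $G$ have independent standard Gaussian entries. The vectors $\sigma,\tau$ have independent uniform $\pm1$ entries.

Beyond elementary inequalities (Markov, Jensen, Hölder, Hoeffding), we use two textbook facts.

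* **Sudakov–Fernique** [V, §7.2]. If two continuous centered Gaussian processes on a compact set satisfy $\mathbb E(X_a-X_b)^2\le\mathbb E(Y_a-Y_b)^2$ for all $a,b$, then $\mathbb E\max_a X_a\le\mathbb E\max_a Y_a$.
* **Stable laws** [Z]. For $1\le p\le2$ there is a symmetric law with a positive density on $\mathbb R$ such that, for independent samples $\xi_i$, the sum $\sum_i\xi_ix_i$ is distributed as $\|x\|_p\,\xi_1$.

If $\gamma_1,\dots,\gamma_m$ are centered Gaussians of variance at most $1$, not necessarily independent, then
$$\mathbb E\|\gamma\|_t\le C_t\,m^{1/t}\quad(t<\infty),\qquad \mathbb E\|\gamma\|_\infty\le\sqrt{2\log(2m)}.\tag{1}$$
Both bounds follow from Jensen's inequality. For the second, take $s=\sqrt{2\log(2m)}$ in
$$e^{s\mathbb E\|\gamma\|_\infty}\le\sum_i\mathbb E(e^{s\gamma_i}+e^{-s\gamma_i})\le2me^{s^2/2}.$$

Since $\cosh s\le e^{s^2/2}$, every vector $a$ satisfies
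$$\mathbb Ee^{\langle\sigma,a\rangle}\le e^{|a|^2/2}=\mathbb Ee^{\langle g,a\rangle}.\tag{2}$$
So the second bound in (1) also holds when $\gamma_i=\langle\sigma,a_i\rangle$ with $|a_i|\le1$.

For a compact set $U=-U$, put $R(U)=\max_{y\in U}|y|$ and $w(U)=\mathbb E\max_{y\in U}\langle g,y\rangle$.

**Lemma 2** (Chevet's inequality, with Gordon's constant; see [V, §8.7]). *For compact symmetric sets $U\subset\mathbb R^m$ and $V\subset\mathbb R^d$,*
$$\mathbb E\max_{y\in U,\,x\in V}y^TGx\le R(V)\,w(U)+R(U)\,w(V).$$

*Proof.* Consider the process $|x|\langle g,y\rangle+|y|\langle h,x\rangle$, with $g,h$ independent. Its expected maximum is at most the right-hand side. Its mean squared increment between $(y,x)$ and $(y',x')$ exceeds that of $y^TGx$ by
$$\big(|x||y|-|x'||y'|\big)^2+2\big(|x||x'|-\langle x,x'\rangle\big)\big(|y||y'|-\langle y,y'\rangle\big)\ge0.$$
Apply Sudakov–Fernique. ∎

## 3. All the lower bounds

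**Proposition 3.** *There is a constant $c=c(p,q,\alpha)>0$ with the following property. Put*
$$K=\frac{c\,md}{D_p(m)+D_{q^*}(d)}.$$
*Every sketch for the $q\to p$ norm of full-rank $m\times d$ matrices has dimension*
$$k\ge\frac K5\log\frac K{16}.$$
*If $p\le2$ and $q^*\le2$, then also $k\ge K^2/40$.*

*Proof.* Write $\|\cdot\|=\|\cdot\|_{q\to p}$.

**Step 1: the planted matrix.** Let $u\in\mathbb R^m$ be uniform on $\{\pm m^{-1/2}\}^m$ if $p\le2$, and uniform on $\{\pm e_1,\dots,\pm e_m\}$ if $p>2$. In both cases $\mathbb Euu^T=I/m$, and $u$ maximizes the $p$-norm on the Euclidean unit sphere. By duality and (1),
$$R(B_{p^*})=\|u\|_p,\qquad w(B_{p^*})=\mathbb E\|g\|_p\le C\|u\|_p\sqrt{D_p(m)}.$$

Choose $v\in\mathbb R^d$ independently by the same rule, with $q^*$ in place of $p$. The number $\|uv^T\|=\|u\|_p\|v\|_{q^*}$ is not random, and Lemma 2 gives
$$\mathbb E\|G\|\le b:=\lambda\|uv^T\|,\qquad\text{where }\lambda=C_1\sqrt{D_p(m)+D_{q^*}(d)}.$$

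Let $X=24\alpha^2\lambda\,uv^T$, independent of $G$, and let $c=(24\alpha^2C_1)^{-2}$. Then $X$ has the same law as $-X$, its norm is $24\alpha^2b$, and its entries are uncorrelated with variance $1/K$.

**Step 2: a sketch must detect $X$.** Both $G$ and $G+X$ have full rank almost surely. With probability at least $11/12$ we have $\|G\|\le12b$, and hence $\|G+X\|>12\alpha^2b$. So the sketch's output exceeds $12\alpha b$ with probability at most $1/4$ on input $G$, and with probability at least $3/4$ on input $G+X$.

Fix a value of $L$ for which the second probability exceeds the first by at least $1/2$. Replace the rows of $L$ by an orthonormal basis of their span. This loses no information and can only decrease $k$. Now $g=LG$ is a standard Gaussian vector in $\mathbb R^k$, and $Y=LX$ is independent of it with $\mathbb EYY^T=I/K$. With primes denoting independent copies,
$$\mathbb E|Y|^2=k/K,\qquad \mathbb E\langle Y,Y'\rangle^2=k/K^2.$$

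Let $Z=Y$ if $|Y|^2\le4k/K$, and let $Z=0$ otherwise. By Markov's inequality, $\Pr(Z\ne Y)\le1/4$. Hence some set $\mathcal E$ satisfies
$$\Pr(g+Z\in\mathcal E)-\Pr(g\in\mathcal E)\ge1/4.$$

The law of $g+Z$ has density $\Lambda(y)=\mathbb E_Z\,e^{\langle y,Z\rangle-|Z|^2/2}$ with respect to the law of $g$. The difference above therefore equals $\mathbb E[(\Lambda(g)-1)\mathbf 1_{g\in\mathcal E}]$. The equality in (2) gives $\mathbb E\Lambda(g)^2=\mathbb Ee^{\langle Z,Z'\rangle}$. By Cauchy–Schwarz and the symmetry of $Z$,
$$\frac1{16}\le\mathbb E(\Lambda(g)-1)^2=\mathbb E\cosh\langle Z,Z'\rangle-1.\tag{3}$$

**Step 3: estimating (3).** We have $\cosh s-1\le s^2e^{|s|}$ and $|\langle Z,Z'\rangle|\le\min\{|\langle Y,Y'\rangle|,\,4k/K\}$. Thus
$$\frac1{16}\le\frac{k}{K^2}\,e^{4k/K}\le\frac{e^{5k/K}}K,$$
which is the first claim.

Now let $p,q^*\le2$, so that $X=K^{-1/2}\sigma\tau^T$. Suppose that $k\le K^2/40$. Fix $Z'$, and view $M=K^{-1/2}L^TZ'$ as an $m\times d$ matrix. Its singular values $\mu_i$ satisfy
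$$\sum_i\mu_i^2=|Z'|^2/K\le4k/K^2\le1/10.$$
The number $\langle Z,Z'\rangle$ is either $0$ or $\langle Y,Z'\rangle=\sigma^TM\tau$. By symmetry, and then (2) applied to $\sigma$ and to $\tau$,
$$\mathbb E_Z\cosh\langle Z,Z'\rangle\le\mathbb Ee^{\sigma^TM\tau}\le\mathbb Ee^{h^TM\tau}\le\mathbb Ee^{|M^Th|^2/2}=\prod_i(1-\mu_i^2)^{-1/2}.$$
The product is at most $(1-\sum_i\mu_i^2)^{-1/2}\le\sqrt{10/9}<17/16$. This contradicts (3). ∎

**Proof of the lower bounds in Theorem 1.** Padding a matrix with zeros preserves its norm and rank, so we may apply Proposition 3 to a block.

* **Rows 1, 2 and 6.** Take $m=d=n$. Then $K\ge cn/2$, so
$$k=\Omega\!\left(\frac{n^2\log n}{D_p+D_{q^*}}\right).$$
This is always $\Omega(n\log n)$, which proves rows 1 and 6. In row 2 it is $\Omega(n^{2-2/p}\log n)$ for $p<\infty$, and $\Omega(n^2)$ for $p=\infty$.

* **Row 3.** Take $m=d=n$. Here $p,q^*\le2$ and $K=cn/2$, so $k\ge K^2/40=\Omega(n^2)$.

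* **Rows 4 and 5.** In row 4 take $(m,d)=(n,r)$ and put $t=p$. In row 5 take $(m,d)=(r,n)$ and put $t=q^*$. In both cases
$$K=\frac{c\,nr}{r+D_t}\ge\frac c2\min\Big\{n,\frac{nr}{D_t}\Big\}.$$
If $t=2$, the second claim gives $k=\Omega(r^2)$, which is at least the required $\Omega(r)$. If $t>2$, then $K\ge n^{\Omega(1)}$, and the first claim gives $k=\Omega(\min\{n,nr/D_t\}\log n)$. This implies the stated bound because $D_t=O(n^{2/t}\log n)$. ∎

## 4. All the upper bounds

Storing $A$ gives every $O(n^2)$ bound. For the others we first construct a sketch for vectors. Assume $n\ge2$. Put $\kappa=1$ if $p\le2$, and $\kappa=n^{1-2/p}\log n$ if $p>2$. Fix $\varepsilon\in(0,1/2)$ with $(1-\varepsilon)^{-3}<\alpha$.

**Lemma 4.** *For every $N\ge2$ there are a random matrix $T$ with $O(\kappa\log N)$ rows and a fixed function $F$ with the following property. Given any $N$ vectors in $\mathbb R^n$, with probability at least $11/12$ every one of them satisfies $F(Tx)=(1\pm\varepsilon)\|x\|_p$.*

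*Proof.* For $p=\infty$, take $T=I$. Otherwise, it suffices to find an estimate from $O(\kappa)$ measurements that is too high with probability at most $1/2-\delta$, and too low with probability at most $1/2-\delta$, for a constant $\delta>0$. The median of $O(\log N)$ independent copies then works, by Hoeffding's inequality and a union bound. Our estimates are homogeneous, so assume $\|x\|_p=1$.

For $p\le2$, take independent $p$-stable variables $\xi_i$, scaled so that $|\xi_1|$ has median $1$. The estimate $|\sum_i\xi_ix_i|$ is distributed as $|\xi_1|$, which has a positive density on $(0,\infty)$. So it has the required property.

For $2<p<\infty$, take independent symmetric variables $\xi_i$ with $\Pr(|\xi_i|\le s)=2^{-s^{-p}}$ for $s>0$. Put $z_i=\xi_ix_i$. Then
$$\Pr(\|z\|_\infty\le s)=\prod_i2^{-|x_i|^ps^{-p}}=2^{-s^{-p}}.$$
Hence, for some constant $\delta>0$, each of the events $\|z\|_\infty>1+\varepsilon/2$ and $\|z\|_\infty<1-\varepsilon/2$ has probability at most $1/2-2\delta$. It remains to estimate $\|z\|_\infty$ within $\varepsilon/2$, with failure probability at most $\delta$. Since $\Pr(|\xi_1|>s)\le s^{-p}$ and $p>2$, we have $\mathbb E\xi_1^2<\infty$. Hölder's inequality then gives
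$$\mathbb E|z|^2=|x|^2\,\mathbb E\xi_1^2=O(n^{1-2/p}).$$

Let $\ell$ be the least power of two with $\ell^2\ge C_2\kappa$, for a large constant $C_2$. Let $J=\lceil2p/(p-2)\rceil$, so that $\ell^J\ge n$. Fix $n$ distinct polynomials of degree less than $J$ over $\mathbb F_\ell$. Let $S$ be the $\ell^2\times n$ matrix whose columns $S_i$ are the indicator vectors of their graphs, divided by $\sqrt\ell$. Distinct polynomials agree at fewer than $J$ points, so $|S_i|=1$ and $0\le\langle S_i,S_j\rangle\le J/\ell$ for $i\ne j$.

Store $Sz$, and output $\|S^TSz\|_\infty$. The $i$-th coordinate of $S^TSz-z$ is $\sum_{j\ne i}\langle S_i,S_j\rangle z_j$. Given the magnitudes $|z_j|$, this is a sum with independent random signs whose coefficient vector has length at most $J|z|/\ell$. By the remark after (2),
$$\mathbb E\|S^TSz-z\|_\infty\le\frac J\ell\sqrt{2\log(2n)}\;\mathbb E|z|=O(C_2^{-1/2}).$$
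Choose $C_2$ so that this is at most $\varepsilon\delta/2$, and apply Markov's inequality. ∎

**Rows 1 and 2.** The ball $B_1$ is the convex hull of the vectors $\pm e_j$, so $\|A\|_{1\to p}=\max_j\|Ae_j\|_p$. Apply Lemma 4 with $N=n$, store $TA$, and output $\max_jF(TAe_j)$. The dimension is $O(n\kappa\log n)$, as required.

**Row 4.** Write $\|\cdot\|=\|\cdot\|_{2\to p}$ and $\rho=\min\{r,D_p\}$. By homogeneity, assume $\|A\|=1$. We first reduce the number of columns to $O(\rho)$.

The set $U=A^TB_{p^*}$ has $R(U)=1$ and $w(U)=\mathbb E\|Ag\|_p$. We bound $w(U)$ in two ways.

* If $\Pi$ is the orthogonal projection onto the row space of $A$, then $\|Ag\|_p\le|\Pi g|$. So $w(U)\le\sqrt r$.
* Each row of $A$ lies in $U$, and so has length at most $1$. By (1), $w(U)=O(\sqrt{D_p})$.

Thus $w(U)=O(\sqrt\rho)$.

Let $G$ be $n\times d$, so that $\|AG\|=\max_{y\in U}|G^Ty|$. Fix a unit vector $y_0\in U$. Then $h=G^Ty_0$ is a standard Gaussian vector in $\mathbb R^d$, and
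$$\|AG\|\ge|h|,\qquad \mathbb E\|AG\|\le\mathbb E|h|+O(\sqrt\rho),$$
where the second inequality is Lemma 2 with $V=B_2$. Also,
$$\mathbb E\big||h|-\sqrt d\big|\le d^{-1/2}\,\mathbb E\big||h|^2-d\big|\le\sqrt2.$$
Together these give $\mathbb E\big|\|AG\|-\sqrt d\big|=O(\sqrt\rho)$. Take $d=\lceil C_3\rho\rceil$ with $C_3$ large. By Markov's inequality, $\tilde A=AG/\sqrt d$ satisfies $\|\tilde A\|=1\pm\varepsilon$ with probability at least $11/12$. Storing $\tilde A$ is therefore a sketch of dimension $O(n\rho)$.

For the remaining bound, fix a maximal $\varepsilon$-separated subset $\mathcal N$ of the unit sphere of $\mathbb R^d$. The open balls of radius $\varepsilon/2$ around its points are disjoint and lie in the ball of radius $3/2$, so $\mathcal N$ has at most $(3/\varepsilon)^d$ points. Every unit vector is within $\varepsilon$ of $\mathcal N$, so the triangle inequality gives
$$(1-\varepsilon)\|\tilde A\|\le\max_{x\in\mathcal N}\|\tilde Ax\|_p\le\|\tilde A\|.$$

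Apply Lemma 4 to the vectors $\tilde Ax$ for $x\in\mathcal N$, with $T$ independent of $G$. Store $T\tilde A$, and output $\max_{x\in\mathcal N}F(T\tilde Ax)$. With probability at least $5/6$, the output lies between $(1-\varepsilon)^3$ and $(1+\varepsilon)^2$, and hence within a factor $\alpha$ of $\|A\|$. The stored matrix is linear in $A$ and has $O(\kappa d)$ rows and $d$ columns. Its size is
$$O(\kappa\rho^2)=O(n^{1-2/p}r^2\log n).$$

This completes the proof of Theorem 1 and of the improvements listed in Section 1. ∎

## References

[A] A. Andoni. High frequency moments via max-stability. ICASSP 2017.

[AKO] A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. FOCS 2011. arXiv:1011.1263.

[ANPW] A. Andoni, H. L. Nguyen, Y. Polyanskiy, Y. Wu. Tight lower bound for linear sketches of moments. ICALP 2013. arXiv:1306.6295.

[I] P. Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. J. ACM 53 (2006).

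[IS] Yu. Ingster, I. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.

[KMW] A. Krishnan, S. Mohanty, D. P. Woodruff. On sketching the $q$ to $p$ norms. APPROX/RANDOM 2018, LIPIcs 116, 15:1–15:20. arXiv:1806.06429.

[KNW] D. Kane, J. Nelson, D. P. Woodruff. On the exact space complexity of sketching and streaming small norms. SODA 2010.

[LW] Y. Li, D. P. Woodruff. Tight bounds for sketching the operator norm, Schatten norms, and subspace embeddings. APPROX/RANDOM 2016. arXiv:2202.09797.

[NNW] J. Nelson, H. L. Nguyen, D. P. Woodruff. On deterministic sketching and streaming for sparse recovery and norm estimation. APPROX/RANDOM 2012. arXiv:1206.5725.

[S] T. Sarlós. Improved approximation algorithms for large matrices via random projections. FOCS 2006.

[V] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

[W] D. P. Woodruff. Sketching as a tool for numerical linear algebra. Found. Trends Theor. Comput. Sci. 10 (2014). arXiv:1411.4357.

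[Z] V. M. Zolotarev. *One-dimensional Stable Distributions*. American Mathematical Society, 1986.
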